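\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.4em}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Forb}{\operatorname{Forb}}

\begin{document}

\title{A Short Proof of the Wang--Tang Conjecture on Split Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Wang and Tang conjectured, and Li proved, that split graphs form a generalized spectrally closed class with no walk-realizable supporter of any order. We give shorter proofs of both assertions. The first follows from an induction on the product of the adjacency matrices of a graph and its complement. The second follows from one application of inclusion--exclusion to a single split graph.
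\end{abstract}

\noindent\textbf{Keywords:} split graph; generalized spectrum; patterned closed walk; inclusion--exclusion.

\noindent\textbf{Mathematics Subject Classification (2020):} 05C50; 05C75.

\section{Introduction}

Graphs are finite and simple and have at least one vertex. We use \(A(G)\) for the adjacency matrix of \(G\), \(\chi_G\) for the characteristic polynomial of \(A(G)\), \(\overline G\) for the complement, and \(G[U]\) for an induced subgraph. A \emph{non-neighbor} of a vertex is one of its neighbors in \(\overline G\). The complete graph and the cycle of order \(n\) are \(K_n\) and \(C_n\), and a \emph{linear forest} is a disjoint union of paths, one-vertex paths included. The letters \(I\) and \(J\) stand for identity and all-ones matrices. Multiplicities of eigenvalues are always algebraic.

A \emph{split partition} of \(G\) is a partition of \(V(G)\) into a clique \(K\) and an independent set \(S\), either of which may be empty, and \(G\) is \emph{split} if it has one. Put \(\mathcal F:=\{2K_2,C_4,C_5\}\). F\"oldes and Hammer \cite{FoldesHammer} showed that the split graphs form the class \(\Forb(\mathcal F)\) of graphs with no induced subgraph in \(\mathcal F\).

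Graphs \(G\) and \(H\) are \emph{generalized cospectral} when \(\chi_G=\chi_H\) and \(\chi_{\overline G}=\chi_{\overline H}\). A union of equivalence classes of this relation is called \emph{generalized spectrally closed}.

Wang and Tang \cite{WangTang} established this property for threshold graphs and for chain graphs. Their tool was the family of patterned closed-walk counts
\[
 n_\beta(G):=\tr\bigl(M_{\beta_1}\cdots M_{\beta_k}\bigr),
 \qquad \beta\in\{0,1\}^k,\quad k\geq1,
\]
where \(M_1=A(G)\) and \(M_0=A(\overline G)\). Generalized cospectral graphs have the same counts \cite[Lemma~2.2]{WangTang}, so a combination of them whose zero set is a given class certifies that the class is closed. For split graphs, the certificates they sought are the following. Here \(\ind(H,G)\) is the number of sets \(U\) with \(G[U]\cong H\).

\begin{definition}[Wang--Tang]\label{def:supporter}
Fix \(\ell\geq5\), and let \(\Phi=\sum_Hd_H\ind(H,\cdot)\), where \(H\) runs over the isomorphism types of graphs of order at most \(\ell\). Then \(\Phi\) is an \emph{\(\mathcal F\)-supporter of order \(\ell\)} if the coefficients \(d_H\) are nonnegative, positive on \(\mathcal F\), and zero on \(\Forb(\mathcal F)\). Such a supporter is \emph{walk-realizable} if it lies in the real span of the \(n_\beta\) with \(\beta\) of length at most \(\ell\).
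\end{definition}

The next theorem was conjectured by Wang and Tang \cite[Conjecture~4.8]{WangTang} and first proved by Li \cite{Li}. Our purpose is to give a simpler proof.

\begin{theorem}[Li]\label{thm:main}
Let \(\mathcal F=\{2K_2,C_4,C_5\}\).
\begin{enumerate}
 \item The split graphs form a generalized spectrally closed class.
 \item For every \(\ell\geq5\), no \(\mathcal F\)-supporter of order \(\ell\) is walk-realizable.
\end{enumerate}
\end{theorem}

For (i), Li shows that \(G\) is split exactly when the implication digraph of a certain \(2\)-SAT formula has a square characteristic polynomial. The argument uses the satisfiability criterion of \cite{APT} and an analysis of strong components, and is completed by the Johnson--Newman theorem \cite{JohnsonNewman}. Li's polynomial equals \(\det(z^2I-A(G)A(\overline G))\), so Theorem~\ref{thm:parity} below is an equivalent form of Li's criterion. The idea of obtaining an odd multiplicity from a Perron root is also Li's. We prove the criterion by a direct induction, using the vertex partitions that underlie Tyshkevich's graph decomposition \cite{Tyshkevich}. We then replace the Johnson--Newman theorem by an explicit identity, which shows that the product \(\chi_G\chi_{\overline G}\) alone decides whether \(G\) is split.

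The larger saving is in (ii). Like Li, we expand the \(n_\beta\) in homomorphism counts of cycles and linear forests, and prove that a combination of them which vanishes on split graphs is zero. Li does this by computing leading coefficients on a two-parameter family of blow-ups, making two triangular changes of variables, and running a double descent that ends in Lov\'asz's independence theorem \cite[Corollary~5.45]{LovaszBook}. We need none of these steps. Instead, we take a largest linear forest in the expansion, turn one of its color classes into a clique, and isolate its coefficient by inclusion--exclusion on the resulting split graph. Counting surjective homomorphisms by inclusion--exclusion is standard; see \cite{Dell}, and \cite[Section~3]{WangTang} for patterned walks. What we add is a choice of target and of deletions for which every graph in the sum is split.

Apart from the F\"oldes--Hammer theorem, which identifies the class, and elementary linear algebra, the only result we use without proof is the Perron--Frobenius theorem.

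\section{A parity criterion for split graphs}

Set \(\Pi_G:=A(G)A(\overline G)\). A square matrix indexed by a set \(V\) is \emph{reducible} if \(V\) has a partition into nonempty sets \(X,Y\) such that all entries in \(X\times Y\) vanish. By the Perron--Frobenius theorem \cite[Theorem~8.4.4]{HornJohnson}, an irreducible nonnegative matrix of order at least two has a positive eigenvalue of multiplicity one.

\begin{theorem}\label{thm:parity}
A graph \(G\) is split if and only if every nonzero eigenvalue of \(\Pi_G\) has even multiplicity.
\end{theorem}

\begin{proof}
Call a partition \((K,R,S)\) of \(V=V(G)\), with empty parts allowed, a \emph{decomposition} if \(K\) is a clique, \(S\) is independent, and each vertex of \(R\) is adjacent to all of \(K\) and to none of \(S\). With respect to a decomposition,
\[
 \Pi_G=
 \begin{pmatrix}J-I&J&B\\ J&A_R&0\\ B^{\top}&0&0\end{pmatrix}
 \begin{pmatrix}0&0&C\\ 0&\overline A_R&J\\ C^{\top}&J&J-I\end{pmatrix}
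 =
 \begin{pmatrix}BC^{\top}&*&*\\ 0&\Pi_{G[R]}&*\\ 0&0&B^{\top}C\end{pmatrix},
\]
where \(B\) is the \(K\times S\) block of \(A(G)\), \(C=J-B\), and \(A_R,\overline A_R\) are the adjacency matrices of \(G[R]\) and its complement. The matrices \(BC^{\top}\) and \(B^{\top}C=(C^{\top}B)^{\top}\) have the same nonzero eigenvalues, with the same multiplicities. Hence
\begin{equation}\label{eq:parity}
 \text{the multiplicities of any \(\lambda\neq0\) in \(\Pi_G\) and in \(\Pi_{G[R]}\) have the same parity},
\end{equation}
where the second multiplicity is zero if \(R=\varnothing\). A split graph has a decomposition with \(R=\varnothing\), so the condition is necessary.

For sufficiency, suppose that \(G\) is a non-split graph of least order that satisfies the condition. It has at least two vertices, so \(\Pi_G\) is reducible by the Perron--Frobenius theorem. Choose a partition of \(V\) into nonempty sets \(X,Y\) such that \(\Pi_G\) vanishes on \(X\times Y\). This says that no vertex has both a neighbor in \(X\) and a non-neighbor in \(Y\). Put
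\[
 S:=\{x\in X:x\text{ has no neighbor in }X\},\qquad
 K:=\{y\in Y:y\text{ has no non-neighbor in }Y\},
\]
and \(R:=V\setminus(K\cup S)\). Each vertex of \(X\setminus S\) is then adjacent to all of \(Y\), and each vertex of \(Y\setminus K\) is adjacent to none of \(X\). Together with the definitions of \(S\) and \(K\), this shows that \((K,R,S)\) is a decomposition. It also shows that \(X\setminus S\) and \(Y\setminus K\) cannot both be nonempty, so \(R\neq V\). Moreover \(R\neq\varnothing\), as \(G\) is not split.

By \eqref{eq:parity} and minimality, \(G[R]\) has a split partition \((K',S')\). But then \((K\cup K',S\cup S')\) is a split partition of \(G\), a contradiction.
\end{proof}

\section{Generalized spectral closedness}

The usual expansion of a determinant under a rank-one perturbation recovers the spectrum of \(\Pi_G\) from those of \(G\) and \(\overline G\).

\begin{lemma}\label{lem:identity}
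The polynomials \(f(z):=\det(zI+\Pi_G)\) and \(h(x):=\chi_G(x)\chi_{\overline G}(x)\) satisfy
\[
 (2x+1)\,f(x^2+x)=(x+1)\,h(x)+x\,h(-1-x).
\]
\end{lemma}

\begin{proof}
Subtracting the first row from the others shows that \(\det(zI+\Pi_G-xJ)=f(z)-xg(z)\) for some polynomial \(g\). Since \(A(G)+A(\overline G)=J-I\), we have
\[
 \bigl(xI-A(G)\bigr)\bigl(xI-A(\overline G)\bigr)=(x^2+x)I+\Pi_G-xJ,
\]
and so \(h(x)=f(x^2+x)-xg(x^2+x)\). The substitution \(x\mapsto-1-x\) fixes \(x^2+x\) and gives \(h(-1-x)=f(x^2+x)+(x+1)g(x^2+x)\). Now eliminate \(g\).
\end{proof}

\begin{theorem}\label{thm:closed}
If \(G\) is split and \(\chi_G\chi_{\overline G}=\chi_H\chi_{\overline H}\), then \(H\) is split.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:identity}, the matrices \(\Pi_G\) and \(\Pi_H\) have the same characteristic polynomial. Apply Theorem~\ref{thm:parity}.
\end{proof}

Theorem~\ref{thm:main}(i) is a special case.

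\section{A homomorphism expansion for trace words}

Let \(\hom(H,G)\) count the maps \(V(H)\to V(G)\) that send edges to edges. The following is the existence half of Li's normal form \cite[Lemma~4.2]{Li}; we include its proof.

\begin{lemma}\label{lem:expansion}
Each \(n_\beta\) is a finite linear combination of functions \(\hom(H,\cdot)\) in which every \(H\) is a cycle or a linear forest.
\end{lemma}

\begin{proof}
Write \(A=A(G)\). Substituting \(A(\overline G)=J-I-A\) expresses \(n_\beta(G)\) as a combination, with coefficients independent of \(G\), of traces \(\tr(Z_1\cdots Z_k)\) with \(k\geq0\) and \(Z_i\in\{A,J\}\). For \(k\geq3\),
\[
 \tr(Z_1\cdots Z_k)=\sum_{v_1,\ldots,v_k}(Z_1)_{v_1v_2}(Z_2)_{v_2v_3}\cdots(Z_k)_{v_kv_1}=\hom(H,G),
\]
where \(H\) arises from \(C_k\) by deleting its \(i\)-th edge whenever \(Z_i=J\). For \(k\leq2\), the trace is one of \(0\), \(\hom(K_1,G)\), \(\hom(2K_1,G)\), and \(\hom(K_2,G)\).
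\end{proof}

\section{Cycle and linear forest counts are independent on split graphs}

Let \(G\) be a graph with a specified split partition \((K,S)\). Its \emph{cross edges} are the edges between \(K\) and \(S\). We say that a graph \(H\) \emph{fits} \(G\) if it is isomorphic to a spanning subgraph of \(G\) that contains every cross edge.

\begin{lemma}\label{lem:sieve}
Let \(\mathcal H\) be a finite set of pairwise nonisomorphic graphs of order at most \(n\), and suppose that \(\sum_{H\in\mathcal H}c_H\hom(H,\cdot)\) vanishes on all split graphs. If \(L\) is the only member of \(\mathcal H\) that fits a given split graph \(G\) of order \(n\), then \(c_L=0\).
\end{lemma}

\begin{proof}
Let \(E_\times\) be the set of cross edges of \(G\). Let \(s(H)\) be the number of homomorphisms \(H\to G\) under which every vertex of \(G\) is the image of a vertex and every cross edge is the image of an edge. Inclusion--exclusion over the missed vertices and cross edges gives
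\[
 s(H)=\sum_{U\subsetneq V(G)}\ \sum_{D\subseteq E_\times}(-1)^{|U|+|D|}\hom\bigl(H,(G-D)-U\bigr).
\]
The terms with \(U=V(G)\) are omitted because no homomorphism misses every vertex. Each graph \((G-D)-U\) is split, and therefore \(\sum_{H\in\mathcal H}c_Hs(H)=0\).

For \(H\in\mathcal H\), a surjection \(V(H)\to V(G)\) is a bijection, so \(s(H)>0\) exactly when \(H\) fits \(G\). The last sum is thus \(c_Ls(L)\), with \(s(L)>0\).
\end{proof}

\begin{theorem}\label{thm:independence}
The functions \(\hom(H,\cdot)\), where \(H\) runs over the isomorphism types of cycles and linear forests, are linearly independent on the class of split graphs.
\end{theorem}

\begin{proof}
Suppose that \(\sum_{H\in\mathcal H}c_H\hom(H,\cdot)\) vanishes on split graphs, where \(\mathcal H\) is a finite nonempty set of such types and every \(c_H\) is nonzero. Let \(n\) be the largest order of a member of \(\mathcal H\). We contradict Lemma~\ref{lem:sieve} by finding a split graph of order \(n\) that exactly one member fits.

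If \(\mathcal H\) contains no linear forest of order \(n\), then \(C_n\) is its only member of that order, and hence the only member that fits \(K_n\) with \(S=\varnothing\).

Otherwise, among the linear forests of order \(n\) in \(\mathcal H\), let \(L\) have the most edges. Pick a vertex \(v\) of degree at most one in \(L\), and a bipartition \((K,S)\) of \(L\) with \(v\in S\). Obtain \(G\) from \(L\) by making \(K\) a clique. The cross edges of \(G\) are exactly the edges of \(L\), so \(L\) fits \(G\). If \(H\in\mathcal H\) fits \(G\), we may assume that \(L\subseteq H\subseteq G\). As \(v\) still has degree at most one in \(G\), the graph \(H\) is not a cycle. It is therefore a linear forest, and \(H=L\) by the choice of \(L\).
\end{proof}

\section{Nonexistence of walk-realizable supporters}

\begin{corollary}\label{cor:no-supporter}
A finite linear combination of the \(n_\beta\) that vanishes on all split graphs vanishes on all graphs. In particular, no \(\mathcal F\)-supporter of any order \(\ell\geq5\) is walk-realizable.
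\end{corollary}

\begin{proof}
Expand the combination by Lemma~\ref{lem:expansion} and collect isomorphic terms. By Theorem~\ref{thm:independence}, every resulting coefficient is zero. This proves the first assertion.

A supporter \(\Phi\) vanishes on split graphs, because their induced subgraphs lie in \(\Forb(\mathcal F)\). Since \(\Phi(C_4)\geq d_{C_4}>0\), it cannot be a linear combination of the \(n_\beta\).
\end{proof}

This gives Theorem~\ref{thm:main}(ii), and the proof of Theorem~\ref{thm:main} is complete. The first assertion of the corollary is the stronger form of (ii) obtained in \cite[Theorem~6.3]{Li}.

\begin{remark}\label{rem:polynomial}
The closing remark of \cite{Li} notes that nonlinear certificates are not excluded there. Although it is not needed above, Lemma~\ref{lem:sieve} also excludes the polynomial ones: \emph{a real polynomial in finitely many \(n_\beta\) that vanishes on all split graphs vanishes on all graphs.}

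To prove this, multiply the polynomial by \(\hom(K_1,G)=|V(G)|\), so that no constant term remains. Since \(\hom(H,G)\hom(H',G)=\hom(H\sqcup H',G)\), Lemma~\ref{lem:expansion} writes the product as \(\sum_{H\in\mathcal H}c_H\hom(H,\cdot)\), where the \(c_H\) are nonzero and the graphs \(H\) are pairwise nonisomorphic of maximum degree at most two. We must show that \(\mathcal H\) is empty. If it is not, choose \(L\in\mathcal H\) with the most vertices, then with the fewest components, and then with the fewest edges.

Number the vertices of each component of \(L\) consecutively as \(v_1,\ldots,v_m\). Let \(S\) consist of the odd-numbered vertices of the paths and the even-numbered vertices of the cycles, and obtain a split graph \(G\) from \(L\) by making \(K:=V(L)\setminus S\) a clique. Then \(L\) fits \(G\). The spanning subgraph \(L_0\) formed by the cross edges is \(L\) with the edge \(v_mv_1\) of each odd cycle deleted, so it has as many components as \(L\).

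Suppose that \(H\in\mathcal H\) fits \(G\), say \(L_0\subseteq H\subseteq G\). By the choice of \(L\), the components of \(H\) and of \(L_0\) have the same vertex sets. As \(H\) has maximum degree at most two, an edge of \(H\) outside \(L_0\) joins the two ends of a path component of \(L_0\), and both ends lie in \(K\). Every path component of \(L\) has an end in \(S\), so this edge is one of the deleted ones. Thus \(H\subseteq L\), and the minimality of the number of edges gives \(H=L\). Lemma~\ref{lem:sieve} now yields \(c_L=0\), a contradiction.
\end{remark}

\end{document}
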